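\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[Monge-Amp\`ere equation]{Global Monge-Amp\`ere equation with partially periodic data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35J96; 35B53}
\keywords{Monge-Amp\`ere equation, Liouville theorem, periodic measure, polycrystal, monotonicity formula, Brascamp-Lieb inequality}

\begin{abstract}
Let $u$ be an entire convex solution of $\det D^2u=\mu$, where at large scales the measure $\mu$ resembles a density that is constant, or nonincreasing, along rays. A typical example consists of finitely many periodic media glued along polyhedral interfaces. We prove that, up to a quadratic polynomial, $u$ has every period that $\mu$ has, even if $\mu$ is periodic in one direction only. The theorems of J\"orgens-Calabi-Pogorelov, Caffarelli-Li and Jin-Li-Tran-Tu are the case of $n$ independent periods. For $n\ge5$ we show that the conclusion fails for general densities between two positive constants.
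\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{ma}
\det D^2u=\mu\quad\mbox{in }\R^n,\qquad n\ge2,
\end{equation}
where $u$ is convex, $\mu$ is a locally finite Borel measure, and the equation holds in the sense of Aleksandrov. A vector $e$ is a period of $\mu$ if $\mu(E+e)=\mu(E)$ for all Borel sets $E$. The periods form a closed subgroup $\Gamma(\mu)$ of $\R^n$. We ask whether every solution inherits these periods, up to a quadratic polynomial.

The answer is yes when $\mu\ne0$ and $\Gamma(\mu)$ spans $\R^n$. For Lebesgue measure this is the theorem of J\"orgens \cite{jorgens}, Calabi \cite{calabi} and Pogorelov \cite{pogorelov}. It was proved by Caffarelli and Li \cite{CL} for positive H\"older continuous densities, by Li and Lu \cite{LL} for densities between two positive constants, and by Jin, Li, Tran and Tu \cite{JLTT} for arbitrary periodic measures. Teixeira and Zhang \cite{TZ}, and later Qi and Bao \cite{QB}, treated densities that approach a fully periodic one at infinity. When there are fewer periods, the results known to us concern data with a continuous symmetry and a special form. These are functions of one variable in the plane (Jin-Xiong \cite{JX}, Mooney-Sen \cite{MS}) and particular weighted equations on half spaces and orthants (Jhaveri-Savin \cite{JS}, Li-Liu-Ma-Zhang \cite{LLMZ}).

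Our purpose is to show that the periods are inherited one at a time, under a qualitative condition on $\mu$ at infinity, and that some such condition is necessary.

To state the condition, put $\mu_T(E)=\mu(TE)/|\det T|$ for an invertible matrix $T$. We assume that there are constants $0<\lambda\le\Lambda$ such that
\begin{equation}\label{H}
\begin{aligned}
&\mbox{every sequence $T_j$ with $\|T_j^{-1}\|\to0$ has a subsequence along which}\\
&\mu_{T_j}\rightharpoonup F\,dx,\quad\mbox{where }\lambda\le F\le\Lambda\mbox{ and }F(s\,\cdot)\le F\mbox{ a.e. for all }s\ge1.
\end{aligned}
\end{equation}
The limit $F$ may depend on the subsequence, and no rate of convergence is required.

\begin{rem}\label{poly}
Divide $\R^n$ into finitely many convex polyhedra $P_i$. In each of them let $\mu$ agree with a nonzero measure $\mu_i$ that is periodic with respect to some lattice of full rank. The lattices and the mean densities are arbitrary, and the $\mu_i$ may consist of Dirac masses. Such a polycrystal satisfies \eqref{H}. Indeed, $(\mu_i)_{T_j}$ tends to a constant density and, along a subsequence, the hyperplanes bounding $T_j^{-1}P_i$ tend to hyperplanes through the origin. Hence $F$ is constant along rays. This covers grain boundaries, junctions of several grains, and periodic line or plane defects.

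Condition \eqref{H} also holds for every density between $\lambda$ and $\Lambda$ that is nonincreasing along rays. It is unaffected by perturbations that have finite mass or a density tending to zero at infinity.
\end{rem}

Our main theorem is the following.

\begin{thm}\label{thm1}
Let $\mu$ satisfy \eqref{H} and let $u$ be a convex solution of \eqref{ma}. Then there are a symmetric matrix $A$, a vector $b$ and a continuous function $\psi$ such that
\begin{equation}\label{dec}
u(x)=\frac12x\cdot Ax+b\cdot x+\psi(x),\qquad \psi(\cdot+e)=\psi\quad\mbox{for all }e\in\Gamma(\mu).
\end{equation}
The matrix $A$ is positive definite on the span of $\Gamma(\mu)$.
\end{thm}

Nothing is assumed about the growth of $u$. The Liouville theorems of \cite{CL,LL,JLTT} are the case of a single grain in Remark \ref{poly}.

\begin{rem}
For $\mu=dx\otimes\nu(dy)$ on $\R^m\times\R^{n-m}$, Theorem \ref{thm1} is a splitting theorem. After a shear $x\mapsto x+By$ and the subtraction of an affine function, every solution has the form $\frac12x\cdot A_0x+\bar u(y)$ with $\det D^2\bar u=\nu/\det A_0$.
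\end{rem}

Theorem \ref{thm1} will be deduced from a result in which periods play no role.

\begin{thm}\label{thm2}
Let $\mu$ satisfy \eqref{H}. Every convex solution of \eqref{ma} satisfies $u(x)=|x|^{2+o(1)}$ as $|x|\to\infty$. Moreover, there is $\delta=\delta(n,\lambda,\Lambda)>0$ such that two convex solutions $u,v$ with
$$|u(x)-v(x)|\le C(1+|x|)^{1+\delta}\quad\mbox{in }\R^n$$
differ by an affine function.
\end{thm}

The second assertion is a nonlinear counterpart, in all dimensions, of Savin's Liouville theorem for the linearized equation in the plane \cite{savin}. We also obtain the partially periodic form of the theorem of Teixeira and Zhang.

\begin{thm}\label{thm3}
Let $n\ge3$ and $\lambda\le f,f_p\le\Lambda$. Suppose that $f_p\,dx$ satisfies \eqref{H} and that $f-f_p\in L^q(\R^n)$ for some $1\le q<n/2$. Then every convex solution of $\det D^2u=f$ in $\R^n$ satisfies
$$u(x)-\Big(\frac12x\cdot Ax+b\cdot x+\psi(x)\Big)\to0\quad\mbox{as }|x|\to\infty,$$
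where the function in parentheses solves the equation with right hand side $f_p$, and $\psi$ has all the periods of $f_p$.
\end{thm}

The hypothesis $|f-f_p|\le C(1+|x|)^{-\beta}$, $\beta>2$, of \cite{TZ} is included. Unlike \cite{TZ,QB}, we give no rate of decay.

One might hope that the bounds $\lambda\le f\le\Lambda$ alone imply \eqref{dec}. They do not.

\begin{thm}\label{thm4}
Let $n\ge5$. There are a function $f$ on $\R^n$, between two positive constants and independent of $x_1$, and a convex solution of $\det D^2u=f$ in $\R^n$, such that $u(x+e_1)-u(x)$ is not affine.
\end{thm}

In this example $f(Rx)$ tends to a constant almost everywhere as $R\to\infty$. Thus the matrices in \eqref{H} cannot be replaced by dilations. We do not know whether such examples exist for $n=3,4$.

The main difficulty in Theorem \ref{thm1} is that there is no model with which to compare $u$. The arguments of \cite{CL,LL,JLTT,TZ} rest on periodic correctors and on the convergence of rescalings of $u$ to a parabola. Here there are no correctors, and the limiting equation has a discontinuous right hand side of arbitrary contrast. It can even happen that no solution has quadratic growth (Remark \ref{cross}).

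We use two other tools. The first is a monotonicity formula, which shows that $u$ is almost homogeneous at most scales. It is a variant, free of second derivatives, of the formula of Collins and Tong \cite{CT}; see also Yuan \cite{yuan}. The second is a uniform spectral gap above the affine functions for the linearization at any homogeneous solution, however rough. We derive it from a remainder term in the Brascamp-Lieb inequality \cite{BL}. This remainder and its analogue for convex bodies were used by Kolesnikov-Milman \cite{KM}, Shenfeld-van Handel \cite{SvH} and Livshyts \cite{livshyts}. The two tools are joined by a compactness argument in the spirit of Avellaneda and Lin \cite{AL}.

The paper is arranged as follows. Section 2 proves Theorems \ref{thm1} and \ref{thm2} in five steps. Step one normalizes the level sets of $u$, and step two contains the monotonicity formula. Step three shows that differences of solutions are compact. Step four establishes the spectral gap, and step five completes the proofs. Theorems \ref{thm3} and \ref{thm4} are proved in Sections 3 and 4.

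\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

Constants depending only on $n,\lambda,\Lambda$ are called universal. We write $Mu$ for the Monge-Amp\`ere measure of $u$, $u^*$ for its Legendre transform and $\ell$ for affine functions. If $u$ is differentiable we put
$$Z_u(x)=x\cdot\nabla u(x)-u(x)=u^*(\nabla u(x)).$$
We use freely the following facts from \cite{figalli,gutierrez}: the weak continuity of $M$, Aleksandrov's maximum principle, the comparison principle, and the unique solvability and stability of the Dirichlet problem in bounded strictly convex domains.

For $K>1$ let $\mathcal N$ be the set of convex functions $U$ on $\R^n$ with
$$\lambda\le\det D^2U\le\Lambda,\qquad U(0)=0\le U,\qquad B_{1/K}\subset\{U<1\}\subset B_K.$$
The constant $K$ will be universal, and large enough for Lemma \ref{norm} and for the following statement, which collects results of \cite{caf1,caf3} (see also \cite{figalli,le}).

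\medskip

\emph{Theorem A (Caffarelli): Let $U$ be convex with $\lambda\le\det D^2U\le\Lambda$ in $\R^n$. Then $U$ is strictly convex and $C^1$, and $\nabla U$ is a homeomorphism of $\R^n$. For all $x_0$ and $h>0$ there is a matrix $T$ with $\det T=h^{n/2}$ such that
$$h^{-1}\big(U(x_0+Tx)-U(x_0)-\nabla U(x_0)\cdot Tx\big)\in\mathcal N.$$
The set $\mathcal N$ is compact in $C^1_{loc}$, and its elements satisfy $U(x)\ge c|x|^{1+\alpha}$ for $|x|\ge1$, with universal $c,\alpha>0$.}

\medskip

For smooth convex $u,v$ put $a=\int_0^1\cof D^2(tu+(1-t)v)\,dt$. Then
\begin{equation}\label{a}
\partial_ia_{ij}=0,\qquad a_{ij}\partial_{ij}(u-v)=\det D^2u-\det D^2v,\qquad a\ge\frac1n\cof D^2u.
\end{equation}
The inequality holds because $\cof$ is monotone on nonnegative matrices.

The identity $\xi\cdot(\cof N)\xi=\det(N+\xi\otimes\xi)-\det N$ expresses cofactors through Monge-Amp\`ere measures. Hence $a$ is bounded in $L^1_{loc}$ in terms of local bounds for $u$ and $v$. Also, if $u$ and $v$ tend locally uniformly to a convex function $U$, then $a\,dx$ and $\cof D^2u\,dx$ tend weakly to one and the same matrix of measures $\mathbf U$, which depends only on $U$.

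By a \emph{smoothing} of a convex function $u$ we mean $u*\rho_\epsilon+\epsilon|x|^2$, where $\rho_\epsilon$ is a radial mollifier. It is called fine when $\epsilon$ is small.

\medskip
\noindent{\bf Step one: Normalization of the level sets}
\medskip

Let $u$ solve \eqref{ma}. Since $\mu\neq0$, the convex set $\{u^*<\infty\}$ has an interior point $p$, and then $u(x)-p\cdot x\to\infty$ at infinity. Condition \eqref{H} is unaffected by a translation, because $T_j^{-1}x_0\to0$. So in proving Theorem \ref{thm2} we may assume that $u(0)=0\le u$ and that the sets $S_h=\{u<h\}$ are bounded.

\begin{lem}\label{norm}
There is a universal $\theta<1$ such that for all large $h$ we have $S_{h/2}\subset\theta S_h$, and there is a matrix $T_h$ with
$$\det T_h=h^{n/2},\qquad B_{1/K}\subset T_h^{-1}S_h\subset B_K.$$
Put $u_h=u(T_h\,\cdot)/h$. Every sequence $h\to\infty$ has a subsequence along which $u_h$ converges locally uniformly to some $U\in\mathcal N$, and $F=\det D^2U$ is nonincreasing along rays.
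\end{lem}

\begin{proof}
By John's lemma there are a matrix $L$ and a point $y$ such that $\Omega=L^{-1}S_h$ satisfies $B_1(y)\subset\Omega\subset B_n(y)$. Since $0\in\Omega$, we have $\Omega\subset B_{2n}$. The sets $S_h$ increase to $\R^n$, so $\|L^{-1}\|\to0$ as $h\to\infty$. By \eqref{H}, for large $h$,
$$\mu_L(B_{2n})\le C,\qquad\mu_L(B_{1/2}(y))\ge c.$$
The function $\hat u=|\det L|^{-2/n}(u(L\,\cdot)-h)$ vanishes on $\partial\Omega$ and satisfies $M\hat u=\mu_L$. Its minimum is $\hat u(0)=-\hat h$, where $\hat h=h|\det L|^{-2/n}$. Since $\partial\hat u(B_{1/2}(y))\subset\overline B_{2\hat h}$, we have $\hat h\ge c$. Aleksandrov's maximum principle gives $|\hat u(x)|^n\le C\dist(x,\partial\Omega)$. Therefore $\hat h\le C$, and $L^{-1}S_{h/2}$ has distance at least $c$ from $\partial\Omega$. This proves the first two assertions, with $T_h$ a multiple of $L$ (we may take $\det L>0$).

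It follows that $u_h\le2^i$ on $B_{\theta^{-i}/K}$ for all $i\ge0$, so the family $u_h$ is precompact. Its limits have the stated properties because $Mu_h=\mu_{T_h}$.
\end{proof}

\noindent{\bf Step two: Homogeneity at most scales}

\begin{lem}\label{hom}
There is a set $J\subset\mathbb N$ of density one such that every limit of $u_{4^j}$, as $j\to\infty$ in $J$, is homogeneous of degree two.
\end{lem}

\begin{proof}
Let $\eta(t)=(1-t)_+^2$ and
$$W(h)=h^{-n/2}\Big(\int\eta(u/h)\,d\mu+\int\eta(u^*/h)\,dp\Big)=\int\eta(u_h)\,dMu_h+\int\eta(u_h^*)\,dp.$$
With $\zeta(t)=-t\eta'(t)-\frac n2\eta(t)$ we have $hW'(h)=\mathcal G(u_h)$, where
$$\mathcal G(v)=\int\zeta(v)\,dMv+\int\zeta(v^*)\,dp.$$
The functional $\mathcal G$ is invariant under linear changes of variables of determinant one. We have $\{u_h<1\}\subset B_K$ and $\{u_h^*<1\}\subset B_{2K}$. So $W(h)$ and $\mathcal G(u_h)$ are bounded for large $h$, and $\mathcal G(u_h)\to\mathcal G(U)$ whenever $u_h\to U$.

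Let $U$ be such a limit and let $Z=Z_U$, so that $x\cdot\nabla U=U+Z$. The map $\nabla U$ sends $F\,dx$ to $dp$, and $x\cdot\nabla F\le0$ in distributions. Hence
\begin{align*}
\int\big(n\eta(Z)+(U+Z)\eta'(Z)\big)F\,dx&=\int\dv\big(p\,\eta(U^*)\big)\,dp=0,\\
\int\big(n\eta(U)+(U+Z)\eta'(U)\big)F\,dx&=\int F\dv\big(x\,\eta(U)\big)\,dx\ge0.
\end{align*}
Inserting these relations in $\mathcal G(U)=\int(\zeta(U)+\zeta(Z))F\,dx$, we find
\begin{equation}\label{mono}
\mathcal G(U)\le-\frac12\int(Z-U)\big(\eta'(Z)-\eta'(U)\big)F\,dx\le0.
\end{equation}
If $\mathcal G(U)=0$, then in $\{U<1\}$ we have $Z=U$, that is, $x\cdot\nabla U=2U$.

By \eqref{mono}, the positive part of $\mathcal G(u_h)$ tends to zero. Since $W$ is bounded, the bounded sequence
$$d_j=\int_{4^j}^{4^{j+1}}|\mathcal G(u_h)|\,\frac{dh}h$$
tends to zero in the sense of Ces\`aro. The same is then true of $\sum_{i\ge0}2^{-i}d_{j+i}$. So there is a set $J$ of density one along which $d_{j+i}\to0$ for every $i\ge0$.

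Let $U$ be a limit of $u_{4^j}$ along $J$. Then $\mathcal G(u_{t4^j})\to\mathcal G(U(\sqrt t\,\cdot)/t)$ for $t\ge1$, and this limit vanishes for almost every such $t$. By the equality case of \eqref{mono}, $x\cdot\nabla U=2U$ in $\R^n$.
\end{proof}

Let $\rho_j$ be the least nonnegative number such that
$$2e^{-\rho_j}S_{4^j}\subset S_{4^{j+1}}\subset2e^{\rho_j}S_{4^j}.$$
Convexity gives $\rho_j\le\log2$, and Lemma \ref{hom} gives $\rho_j\to0$ along $J$. Thus $\sum_{i<j}\rho_i=o(j)$, and
\begin{equation}\label{growth}
B_{2^{j-o(j)}}\subset S_{4^j}\subset B_{2^{j+o(j)}}.
\end{equation}
This proves that $u(x)=|x|^{2+o(1)}$.

\begin{rem}\label{cross}
The term $o(1)$ cannot be dropped. Let $f=2$ in $\{x_1x_2>0\}$ and $f=1$ elsewhere. If a solution were $O(|x|^2)$, the matrices $T_h/\sqrt h$ and their inverses would be bounded. Lemma \ref{hom} would then give a solution $U$ for the same $f$ with $Z_U=U$. For $Bx=(x_2,x_1,0,\dots,0)$ we would get
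$$-\int f\dv(e^{-U}Bx)\,dx=\int(Bp\cdot\nabla U^*)e^{-U^*}dp=0.$$
But the left hand side is positive, because $Bx$ points into $\{x_1x_2>0\}$ along the boundary of this set.
\end{rem}

\noindent{\bf Step three: Compactness of differences}
\medskip

Since $\mu$ is arbitrary at small scales, the Harnack inequality of Caffarelli and Guti\'errez \cite{CG} is not available. A substitute for periodic measures was found in \cite{JLTT}. The argument below instead combines Moser's logarithmic estimate \cite{moser}, a Poincar\'e inequality obtained as in Maldonado \cite{maldonado}, and a barrier.

We shall use the following fact:
\begin{equation}\label{mink}
Mg_0=Mg_1=\nu\ \mbox{ in an open set}\quad\Longrightarrow\quad M\big((1-s)g_0+sg_1\big)\ge\nu\ \mbox{ there},
\end{equation}
for $0\le s\le1$. If $\nu$ has a density, this is the concavity of $\det^{1/n}$ applied to the pointwise Hessians. In general, approximate $\nu$ in a ball by densities, solve the Dirichlet problems with boundary values $g_0$ and $g_1$, and pass to the limit.

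\begin{lem}\label{comp}
Let $U$ be convex with $\lambda\le\det D^2U\le\Lambda$ in $\R^n$, and let $\Omega$ be open and convex. Let $u_k,v_k$ be convex in $\Omega$, with $Mu_k=Mv_k$ and $u_k,v_k\to U$ locally uniformly. Suppose that $\epsilon_k\to0^+$ and that the functions
\begin{equation}\label{wk}
w_k=(u_k-v_k-\ell_k)/\epsilon_k
\end{equation}
are locally uniformly bounded. Then a subsequence converges locally uniformly in $\Omega$. The limit $w$ satisfies $\int w\,\partial_{ij}\varphi\,d\mathbf U_{ij}=0$ for all $\varphi\in C_c^\infty(\Omega)$.
\end{lem}

\begin{proof}
We claim that there are universal $\rho<1<R$ and $\varepsilon\in(0,1/4)$ such that, if $U\in\mathcal N$ and $B_{4R}\subset\Omega$, then for large $k$
\begin{equation}\label{osc}
\osc_{B_\rho}w_k\le(1-\varepsilon/2)\osc_{B_{2R}}w_k.
\end{equation}
Assume this for the moment. Given $x_0\in\Omega$, rescale at $x_0$ as in Theorem A and apply \eqref{osc} at finitely many small heights $h$. The sections of $U$ shrink to $x_0$, so $\limsup_k\osc_{B_t(x_0)}w_k\to0$ as $t\to0$. Hence the continuous functions $w_k$ are equicontinuous at $x_0$, and the Arzel\`a-Ascoli theorem applies. The equation for $w$ follows from \eqref{a}, applied to sufficiently fine smoothings of $u_k$ and $v_k$.

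To prove \eqref{osc}, use Theorem A to choose universal $r,R,m,\rho$ with
$$|\nabla U|\le\frac r2\mbox{ in }B_1,\quad U\ge2rR\mbox{ on }\partial B_R,\quad U\ge2m\mbox{ on }\partial B_1,\quad U\le\frac m{10}\mbox{ in }B_\rho.$$
Fix a large $k$, and write $u,v,\nu$ for $u_k,v_k,Mu_k$. The number $\tau=\epsilon_k\osc_{B_{2R}}w_k$ is small, and we may assume that it is positive. For a suitable $\ell$, the function $z=(u-v-\ell)/\tau$ satisfies $0\le z\le1$ in $B_{2R}$. After exchanging $u$ with $v$ and $z$ with $1-z$ if necessary,
\begin{equation}\label{half}
\nu(B_1\cap\{z\ge1/2\})\ge\nu(B_1)/2\ge c.
\end{equation}

Let $\tilde u,\tilde v$ be smoothings, with corresponding $\tilde z$ and $a$, and put $g=\log(\tilde z+\varepsilon)$. Let $\chi\in C_c^\infty(B_{2R})$ equal one in $B_R$. We test \eqref{a} with $\chi^2/(\tilde z+\varepsilon)$. Since $Mu=Mv$, the right hand side tends to zero as the smoothing becomes finer. So for fine smoothings
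$$\int\chi^2a\nabla g\cdot\nabla g\le4\int a\nabla\chi\cdot\nabla\chi+1\le C,$$
with $C$ independent of $\varepsilon$.

By the choice of $r$ and $R$ we have $\nabla\tilde u(B_1)\subset B_r\subset\nabla\tilde u(B_R)$. Regard $g$ as a function of $p=\nabla\tilde u(x)\in B_r$, and let $V=\tilde u^*$. Then
$$|\nabla_pg|^2\le\Delta V\;\tilde u^{ij}\partial_ig\,\partial_jg,$$
and $\int_{B_r}\Delta V\le C$ because $|\nabla V|\le R$. The Cauchy-Schwarz inequality and \eqref{a} give $\int_{B_r}|\nabla_pg|\,dp\le C$. We apply the $L^1$ Poincar\'e inequality in $B_r$, return to the variable $x$ and remove the smoothing. This yields a constant $\bar g$ with
$$\int_{B_1}|\log(z+\varepsilon)-\bar g|\,d\nu\le C.$$
By \eqref{half}, $|\bar g|\le C$. Hence the open set $G=B_1\cap\{z<\varepsilon\}$ satisfies
$$\nu(G)\le C/|\log2\varepsilon|.$$

Let $\Phi$ be the convex function with $M\Phi=\nu|_G$ in $B_1$ and $\Phi=0$ on $\partial B_1$. By Aleksandrov's maximum principle we can fix a universal $\varepsilon$ for which $-m/8\le\Phi\le0$. Put $s=\tau\varepsilon/m\le1$. By \eqref{mink}, $M((1-s)v+s\Phi)\ge Mu$ in $G$. By the comparison principle, the function
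$$\frac{u-\ell-(1-s)v-s\Phi}\tau=z+\frac\varepsilon m(v-\Phi)$$
attains its minimum over $\overline G$ on $\partial G$. For large $k$ we have $v\ge m$ on $\partial B_1$ and $v\ge-m/8$ in $B_1$, so this minimum is at least $7\varepsilon/8$. Since $v\le m/8$ in $B_\rho$, we conclude that $z\ge\varepsilon/2$ in $B_\rho$. This is \eqref{osc}.
\end{proof}

\noindent{\bf Step four: A gap above the affine functions}
\medskip

The Poincar\'e constant of a finite measure $\gamma$ is the least $C_P$ such that $\min_{c\in\R}\int(g-c)^2d\gamma\le C_P\int|\nabla g|^2d\gamma$ for all smooth $g$. We need the following result of \cite{KLS,bobkov}.

\medskip

\emph{Theorem B (Kannan-Lov\'asz-Simonovits, Bobkov): The Poincar\'e constant of a log-concave probability measure on $\R^n$ is at most an absolute constant times its second moment.}

\medskip

The next lemma is the $L^2$ proof of the Brascamp-Lieb inequality, with the remainder retained.

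\begin{lem}\label{BL}
Let $v\in C^\infty(\R^n)$ be uniformly convex and let $d\gamma=e^{-Z_v}\det D^2v\,dx$. Let $C_P$ be the Poincar\'e constant of $e^{-v^*}dp$. Then for $\varphi\in C_c^\infty(\R^n)$ and $R>0$,
$$\int v^{ij}\partial_i\varphi\,\partial_j\varphi\,d\gamma\ge\min_{c\in\R}\int(\varphi-c)^2d\gamma+\frac1{2n+2C_PR^2}\min_\ell\int_{B_R}(\varphi-\ell)^2d\gamma.$$
\end{lem}

\begin{proof}
We work in the variable $p=\nabla v(x)$ and put $V=v^*$. Then $x=\nabla V(p)$ and $d\gamma=e^{-V}dp$, and the left hand side equals $I=\int(D^2V)^{-1}\nabla_p\varphi\cdot\nabla_p\varphi\,d\gamma$. For $\xi\in C_c^\infty$ let $g=\Delta\xi-\nabla V\cdot\nabla\xi$. Integration by parts gives
\begin{align*}
2\int\varphi g\,d\gamma-\int g^2d\gamma&=-\int\big(2\nabla_p\varphi\cdot\nabla\xi+D^2V\nabla\xi\cdot\nabla\xi+|D^2\xi|^2\big)d\gamma\\
&\le I-\int|D^2\xi|^2d\gamma.
\end{align*}
Let $b$ be the mean of $\nabla\xi$ with respect to $\gamma$. Then $g+b\cdot x=\Delta\xi-x\cdot(\nabla\xi-b)$, so
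$$\int_{\{|x|<R\}}(g+b\cdot x)^2d\gamma\le(2n+2C_PR^2)\int|D^2\xi|^2d\gamma.$$
The functions $g$ are dense among the functions of mean zero in $L^2(\gamma)$. Indeed, a function in $L^2(\gamma)$ orthogonal to all of them is annihilated by $\Delta-\nabla V\cdot\nabla$, and is therefore constant by Caccioppoli's inequality. We conclude by letting $g$ tend to $\varphi$ minus its mean.
\end{proof}

\begin{lem}\label{gap}
There is a universal $\delta\in(0,1/3]$ with the following property. Let $U\in\mathcal N$ be homogeneous of degree two, and let $w$ be a limit as in Lemma \ref{comp} with $\Omega=\R^n$. If $|w(x)|\le C(1+|x|)^{1+2\delta}$, then $w$ is affine.
\end{lem}

\begin{proof}
Let $F=\det D^2U$ and $d\gamma=e^{-U}F\,dx$. Note that $F$ is homogeneous of degree zero, that $Z_U=U$, and that $U$ and $U^*$ are universally comparable to $|\cdot|^2$. We first show that if $w$ has polynomial growth, then for every $R\ge1$
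\begin{equation}\label{key}
\int w^2\Big(U-\frac n2\Big)d\gamma\ge\min_c\int(w-c)^2d\gamma+\frac{c_0}{R^2}\min_\ell\int_{B_R}(w-\ell)^2d\gamma,
\end{equation}
with a universal $c_0>0$.

Fix $\chi\in C_c^\infty(\R^n)$. We replace $u_k,v_k$ in \eqref{wk} by smoothings so fine that still $u_k,v_k\to U$ and $w_k\to w$, and that
$$\epsilon_k^{-1}\int\chi^2e^{-u_k}w_k\,(\det D^2u_k-\det D^2v_k)\,dx\to0.$$
This is possible because the original measures coincide. Let $a_k$ be the matrix in \eqref{a}. Integrating by parts, we obtain
\begin{align*}
I_k:={}&\int e^{-u_k}a_k\nabla(\chi w_k)\cdot\nabla(\chi w_k)\\
={}&\int w_k^2e^{-u_k}\Big(\frac{\chi^2}2\big(a_k\nabla u_k\cdot\nabla u_k-\tr(a_kD^2u_k)\big)+a_k\nabla\chi\cdot(\nabla\chi-\chi\nabla u_k)\Big)+o(1).
\end{align*}
Since $U$ is $C^1$, the convex functions $u_k$ converge in $C^1_{loc}$, and $Z_{u_k}-u_k\to0$ locally uniformly. The identity
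$$(\cof D^2u_k)\nabla u_k=x\det D^2u_k-\dv\big((Z_{u_k}-u_k)\cof D^2u_k\big)$$
therefore gives $\mathbf U\nabla U=xF\,dx$. Consequently $a_k\nabla u_k\cdot\nabla u_k\rightharpoonup2UF$. Also, the nonnegative functions $\tr(a_kD^2u_k)=\dv(a_k\nabla u_k)$ converge as measures to $\dv(xF)=nF$. Hence
\begin{equation}\label{limI}
\lim_kI_k=\int\chi^2w^2\Big(U-\frac n2\Big)d\gamma+\int w^2e^{-U}\partial_i\chi\,(\partial_j\chi-\chi\,\partial_jU)\,d\mathbf U_{ij}.
\end{equation}

Now apply Lemma \ref{BL} to $\varphi=\chi w_k$ and $v=tu_k+(1-t)v_k$, and integrate over $t\in[0,1]$. On the support of $\chi$ we have $Z_v-u_k\to0$, uniformly in $t$. So the left hand side is $(1+o(1))I_k$. On the right hand side, the measures converge weakly to $\gamma$. Moreover $v^*\to U^*$ locally uniformly and $v^*\ge|p|-C$, so the masses and second moments of $e^{-v^*}dp$ converge. By Theorem B the Poincar\'e constants are universally bounded for large $k$. Thus $\lim I_k$ is at least the right hand side of \eqref{key} with $\chi w$ in place of $w$.

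Finally take $\chi=\chi_0(\cdot/r)$, where $\chi_0=1$ in $B_1$, and let $r\to\infty$. The last integral in \eqref{limI} tends to zero, because the mass of $\mathbf U$ in $B_r$ is $O(r^n)$. This proves \eqref{key}.

Suppose next that $w$ has norm one in $L^2(\gamma)$ and is orthogonal to the affine functions. We claim that
\begin{equation}\label{freq}
\int w^2\Big(U-\frac n2\Big)d\gamma\ge1+3\delta.
\end{equation}
We may assume that the left hand side is at most $2$. Then, for a large universal $R$, the norms in $L^2(\gamma)$ satisfy $\|w\|_{\R^n\setminus B_R}\le\frac14$ and $\|\ell\|_{\R^n\setminus B_R}\le\frac14\|\ell\|$ for all $\ell$. Therefore
$$\|w-\ell\|_{B_R}\ge\sqrt{1+\|\ell\|^2}-\frac14(1+\|\ell\|)\ge\frac12.$$
So \eqref{key} gives \eqref{freq} with $3\delta=\min\{1,c_0/(4R^2)\}$.

For $w$ as in the statement of the lemma, put
$$N(t)=\min_\ell\int\big(w(\sqrt t\,x)-\ell(x)\big)^2d\gamma=\min_\ell\;t^{-n/2}\int(w-\ell)^2e^{-U/t}F\,dx.$$
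The minimizer is unique and depends smoothly on $t$. Let $w_t=w(\sqrt t\,\cdot)-\ell$ be the optimal function in the first expression. Differentiating the second expression gives
$$tN'(t)=\int w_t^2\Big(U-\frac n2\Big)d\gamma.$$
The function $w_t$ is orthogonal to the affine functions. It is again a limit as in Lemma \ref{comp}, formed from $u_k(\sqrt t\,\cdot)/t$ and $v_k(\sqrt t\,\cdot)/t$, and so are its positive multiples. By \eqref{freq}, $tN'\ge(1+3\delta)N$, and hence $N(t)\ge t^{1+3\delta}N(1)$ for $t\ge1$. The growth of $w$ gives $N(t)\le Ct^{1+2\delta}$. Therefore $N(1)=0$.
\end{proof}

\noindent{\bf Step five: Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm2}]
The growth of $u$ was established in \eqref{growth}. Let $\delta$ be as in Lemma \ref{gap}, let $\sigma=1+2\delta$, and suppose that $u-v$ is not affine. Put
$$E_j=\min_\ell\sup_{S_{4^j}}|u-v-\ell|,$$
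and let $\ell_j$ be a minimizer. The sequence $E_j$ is nondecreasing and eventually positive. By \eqref{growth}, $E_j\le2^{(1+\delta)j+o(j)}$. Hence the numbers
$$m_j=\max_{i\ge j}2^{-\sigma i}E_i>0$$
satisfy
$$2^{-\sigma}m_j\le m_{j+1}\le m_j,\qquad m_j\le2^{-\delta j+o(j)}.$$
It follows that $J'=\{j:m_{j+1}<m_j\}$ has lower density at least $\delta/\sigma$. For $j\in J'$ we have $m_j=2^{-\sigma j}E_j$, that is,
\begin{equation}\label{dom}
E_{j+i}\le2^{\sigma i}E_j\quad\mbox{for all }i\ge0.
\end{equation}

The set $J$ of Lemma \ref{hom} has density one, so $J\cap J'$ is infinite. Along a sequence in $J\cap J'$ the functions $u_{4^j}$ converge to a homogeneous $U\in\mathcal N$. The functions $4^{-j}v(T_{4^j}\,\cdot)$ have the same Monge-Amp\`ere measures. They also have the same limit, since $1+\delta<2$. Consider
$$w_j=(u-v-\ell_j)(T_{4^j}\,\cdot)/E_j,$$
which is of the form \eqref{wk} with $\epsilon_j=4^{-j}E_j\to0$. By \eqref{dom}, $|\ell_{j+i}-\ell_j|\le(1+2^{\sigma i})E_j$ in $S_{4^j}$. Together with \eqref{dom} and Lemma \ref{norm}, this shows that the $w_j$ are locally uniformly bounded.

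By Lemma \ref{comp}, a subsequence converges locally uniformly to a function $w$. It satisfies
$$\min_\ell\sup_{2^i\{U<1\}}|w-\ell|\le2^{\sigma i}\quad\mbox{for }i\ge0,\quad\mbox{with equality for }i=0.$$
The minimizers for $i$ and $i+1$ differ by at most $C2^{\sigma i}$ in $B_{2^i/K}$. Since $\sigma>1$, summation gives $|w(x)|\le C(1+|x|)^\sigma$. By Lemma \ref{gap}, $w$ is affine. This contradicts the equality for $i=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $e\in\Gamma=\Gamma(\mu)$. Then $u(\cdot+e)$ also solves \eqref{ma}. Since $u$ is convex and $u=|x|^{2+o(1)}$, we have $|u(x+e)-u(x)|\le|x|^{1+o(1)}$. By Theorem \ref{thm2},
$$u(x+e)-u(x)=A_e\cdot x+c_e$$
with $A_e\in\R^n$ and $c_e\in\R$ depending continuously on $e$. Composing two translations gives
$$A_{e+e'}=A_e+A_{e'},\qquad c_{e+e'}=c_e+c_{e'}+A_e\cdot e'.$$
In particular $A_e\cdot e'=A_{e'}\cdot e$. A continuous additive map on a closed subgroup of $\R^n$ is the restriction of a linear map. So there is a symmetric matrix $A$ with $A_e=Ae$ on $\Gamma$. The function $c_e-\frac12e\cdot Ae$ is then additive, and hence equals $b\cdot e$ for some $b$. This gives \eqref{dec}. Finally, $\psi$ is bounded on the span of $\Gamma$, so the growth of $u$ forces $A$ to be positive definite there.
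\end{proof}

\section{Proof of Theorem \ref{thm3}}

We use the Monge-Amp\`ere Sobolev inequality of \cite{TW}; see also \cite{le}. Put $2^*=2n/(n-2)$ and $2_*=2n/(n+2)$.

\medskip

\emph{Theorem C (Tian-Wang): Let $n\ge3$. There are universal $K_0,C$ with the following property. Let $v$ be smooth and convex, with $\lambda\le\det D^2v\le\Lambda$, in a domain that compactly contains a section of $v$ of height $K_0h$. Then
$$\|\varphi\|_{L^{2^*}}^2\le C\int(\cof D^2v)\nabla\varphi\cdot\nabla\varphi$$
for all Lipschitz $\varphi$ compactly supported in the concentric section of height $h$.}

\medskip

By Theorem \ref{thm1} it suffices to find an entire convex solution of $\det D^2v=f_p$ with $u-v\to0$ at infinity. Normalize $u(0)=0\le u$. Since $f-f_p$ is bounded, we may assume $2_*\le q<n/2$. Let $v_H$ solve $\det D^2v_H=f_p$ in $S_H=\{u<H\}$ with $v_H=u$ on the boundary. For $t>0$ put
$$w=u-v_H,\qquad D_t=\{|w|>t\},\qquad\varphi=(|w|-t)_+\operatorname{sgn}w.$$

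We approximate $v_H$ by smoothings. We approximate $u$ by solutions with mollified right hand side and the same boundary values in a much larger section; these are smooth in the interior by \cite{caf2}. Test \eqref{a} with the corresponding approximation of $\varphi$, use Theorem C, and pass to the limit. The result is
$$\|\varphi\|_{L^{2^*}}^2\le C\int|f-f_p|\,|\varphi|,\quad\mbox{so that}\quad\|\varphi\|_{L^{2^*}}\le C\|f-f_p\|_{L^{2_*}(D_t)}.$$
Define $r$ by $1/r=1/q-2/n$. H\"older's inequality, with the exponents $q$ and $\infty$ respectively, gives for $s>t$
$$|D_s|\le\frac{C\,|D_t|^{1-2^*/r}}{(s-t)^{2^*}},\qquad|D_s|\le\frac{C\,|D_t|^{1+4/(n-2)}}{(s-t)^{2^*}},$$
where $C$ is independent of $H$. By the first inequality with $s=2t$, the finite number $m=\sup_tt^r|D_t|$ satisfies $m\le Cm^{1-2^*/r}$. Hence $m\le C$. The second inequality and De Giorgi's iteration, started at $t=1$, then give $|w|\le C$. Letting $H\to\infty$ along a subsequence, we obtain an entire solution $v$ with
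\begin{equation}\label{weak}
|u-v|\le C,\qquad|\{|u-v|>t\}|\le Ct^{-r}\quad\mbox{for all }t>0.
\end{equation}

Suppose that $|u-v|(x_k)\ge2t>0$ with $|x_k|\to\infty$. Normalize $u$ at $x_k$ as in Theorem A with $h=1$, and subtract the same affine function from $v$. In the new coordinates both functions are convex and uniformly bounded in $B_2$, hence uniformly Lipschitz in $B_1$. So $|u-v|>t$ in an ellipsoid of fixed volume centered at $x_k$. At least half of this ellipsoid lies outside $B_{|x_k|}$. This contradicts \eqref{weak} for large $k$, and Theorem \ref{thm3} is proved. $\Box$

\section{Proof of Theorem \ref{thm4}}

It is enough to take $n=5$, since one can add a quadratic in further variables. We start from a solution with an anisotropic scaling invariance and move along its unstable manifold.

\medskip
\noindent{\bf Step one: The data}
\medskip

Following Wang \cite{wang}, define on $\R^2$
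$$\phi_0(y)=\begin{cases}|y_1|^5+\frac32y_2^2|y_1|^{-3},&|y_2|\le y_1^4,\\[2pt]\frac94|y_2|^{5/4}+\frac14y_1^2|y_2|^{3/4},&|y_2|\ge y_1^4.\end{cases}$$
This function is $C^1$, and it is locally $C^{1,1}$ away from the origin. In the two regions its Hessian determinant equals $60-27y_2^2y_1^{-8}$ and $(45-21y_1^2|y_2|^{-1/2})/128$ respectively. So $D^2\phi_0$ is locally uniformly positive away from the origin. With $\delta_ty=(t^{1/5}y_1,t^{4/5}y_2)$ we have $\phi_0\circ\delta_t=t\phi_0$.

Choose $\zeta\in C_c^\infty(\R^2\setminus\{0\})$, nonnegative and even, with $\int_0^\infty\zeta(\delta_ty)\,dt/t=1$ for $y\ne0$. Put
$$\phi(y)=\int_0^\infty\zeta(\delta_ty)\,\frac{(\phi_0*\rho_\epsilon)(\delta_ty)}t\,\frac{dt}t.$$
Then $\phi\circ\delta_t=t\phi$, and $\phi$ is smooth away from the origin. The terms of $D^2\phi$ that contain derivatives of $\zeta$ tend to zero with $\epsilon$, locally uniformly away from the origin, because $\phi_0*\rho_\epsilon\to\phi_0$ in $C^1_{loc}$. So for small $\epsilon$ the function $\phi$ is strictly convex and $C^1$, with $D^2\phi>0$ away from the origin. Its Hessian determinant is invariant under $\delta_t$, and hence lies between two positive constants. Let
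$$U(x)=\frac12x_1^2+\phi(x_2,x_3)+\phi(x_4,x_5),\qquad f=\det D^2U,\qquad\Omega=\{U<1\}.$$
The function $f$ is independent of $x_1$, and $f(Rx)\to(\det D^2\phi(1,0))^2$ as $R\to\infty$ if $x_2x_4\ne0$.

Let $P_t=\operatorname{diag}(t^{1/2},t^{1/5},t^{4/5},t^{1/5},t^{4/5})$. The map $u\mapsto t^{-1}u\circ P_t$ preserves the equation $\det D^2u=f$ and fixes $U$. Outside $\Sigma=\{x_2=x_3=0\}\cup\{x_4=x_5=0\}$ the matrix $\mathbf U=\cof D^2U$ is smooth, positive and block diagonal. Therefore
$$w_0=x_1x_2x_4\quad\mbox{satisfies}\quad\mathbf U_{ij}\partial_{ij}w_0=0,\qquad w_0\circ P_t=t^{9/10}w_0.$$

\medskip
\noindent{\bf Step two: Linearization}
\medskip

Let $X=C(\partial\Omega)$. For $\varphi\in X$ let $u_\varphi$ solve $\det D^2u_\varphi=f$ in $\Omega$ with boundary values $U+\varphi$. By comparison, $\sup|u_\varphi-u_{\varphi'}|\le\sup|\varphi-\varphi'|$.

\begin{lem}\label{lin}
For $\varphi\in X$ there is exactly one function $H\varphi\in C(\overline\Omega)$ that equals $\varphi$ on $\partial\Omega$ and is a smooth solution of $\mathbf U_{ij}\partial_{ij}w=0$ in $\Omega\setminus\Sigma$. If $\varphi_k\to\varphi$ in $X$ and $\epsilon_k\to0^+$, then $(u_{\epsilon_k\varphi_k}-U)/\epsilon_k\to H\varphi$ locally uniformly in $\Omega$.
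\end{lem}

\begin{proof}
By scaling, the integral of $(\cof D^2\phi)\nabla\log\phi\cdot\nabla\log\phi$ over $\{t<\phi<2t\}$ does not depend on $t$. Let $\chi_j$ be the product of the cutoffs $\min\{1,(2+j^{-1}\log\phi)_+\}$ in the two pairs of variables. It vanishes near $\Sigma$, tends to one elsewhere, and satisfies $\int_\Omega\mathbf U\nabla\chi_j\cdot\nabla\chi_j=O(1/j)$.

Let $w$ be a solution with zero boundary values and let $z=(w-s)_+$, $s>0$. Testing the equation with $\chi_j^2z$ gives
$$\int\chi_j^2\,\mathbf U\nabla z\cdot\nabla z\le4\int z^2\,\mathbf U\nabla\chi_j\cdot\nabla\chi_j\to0.$$
Since $\Omega\setminus\Sigma$ is connected, $z=0$. The same holds for $-w$, and uniqueness follows.

The functions $w_k=(u_{\epsilon_k\varphi_k}-U)/\epsilon_k$ are uniformly bounded. By Lemma \ref{comp} and Weyl's lemma, a subsequence converges to a continuous function $w$ that is a smooth solution in $\Omega\setminus\Sigma$. As $\Omega$ is strictly convex, for each boundary point there are affine functions with $\ell^-<\varphi<\ell^+$ on $\partial\Omega$ whose values at that point are arbitrarily close. By comparison $\ell^-\le w_k\le\ell^+$ for large $k$. So $w$ takes the boundary values $\varphi$ continuously. By uniqueness the whole sequence converges.
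\end{proof}

Define a Lipschitz map $\mathcal M$ and a bounded linear map $\mathcal R$ of $X$ by
$$\mathcal M\varphi=2(u_\varphi-U)\circ P_{1/2},\qquad\mathcal R\varphi=2(H\varphi)\circ P_{1/2}.$$
Then $u_{\mathcal M\varphi}=2u_\varphi\circ P_{1/2}$ and $\mathcal Rw_0=2^{1/10}w_0$. By Lemma \ref{comp},
\begin{equation}\label{pre}
\mbox{if $\|\varphi_k\|\le C\epsilon_k$ and $\epsilon_k\to0^+$, then $\{\mathcal M\varphi_k/\epsilon_k\}$ is precompact in $X$.}
\end{equation}
Since $\mathcal R\varphi=\lim_{\epsilon\to0^+}\mathcal M(\epsilon\varphi)/\epsilon$, it follows that $\mathcal R$ is compact.

Write $X=E\oplus Y$, where $E$ and $Y$ are the spectral subspaces of $\mathcal R$ for $\{|z|>1\}$ and $\{|z|\le1\}$. Let $\pi$ be the projection on $E$. Then $\dim E<\infty$ and $w_0\in E$. There are $\beta>1$ and an equivalent norm, used from now on, such that for $e\in E$ and $y\in Y$
$$\|e+y\|=\max\{\|e\|,\|y\|\},\qquad\|\mathcal Re\|\ge\beta^2\|e\|,\qquad\|\mathcal Ry\|\le\beta\|y\|.$$

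\medskip
\noindent{\bf Step three: Entire solutions in the direction of $w_0$}
\medskip

We do not know that $\mathcal M$ is Fr\'echet differentiable, so we use degree theory in place of the unstable manifold theorem. Fix $\kappa\in(0,1)$ and let $\mathcal K=\{e+y:\|y\|\le\kappa\|e\|\}$. For a small $\eta>0$,
\begin{equation}\label{cone}
\varphi\in\mathcal K,\quad\|\varphi'-\mathcal R\varphi\|\le\eta\|\varphi\|\quad\Longrightarrow\quad\varphi'\in\mathcal K,\quad\|\varphi'\|\ge\beta\|\varphi\|.
\end{equation}
Put $\mathcal M_t=t\mathcal M+(1-t)\mathcal R$ for $t\in[0,1]$. There is $r>0$ such that
\begin{equation}\label{close}
\|\mathcal M\varphi-\mathcal R\varphi\|\le\eta\|\varphi\|
\end{equation}
whenever $\|\varphi\|\le r$ and either $\varphi\in E$, or $\varphi=\mathcal M_t\varphi'$ for some $t$ and some $\varphi'$ with $\|\varphi'\|\le\|\varphi\|$. Otherwise there is a sequence $\varphi_k\to0$ of counterexamples. A subsequence of $\varphi_k/\|\varphi_k\|$ converges, either because $\dim E<\infty$, or by \eqref{pre} and the compactness of $\mathcal R$. This contradicts Lemma \ref{lin}.

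Fix $\epsilon>0$ with $\epsilon\|w_0\|<r$, and an integer $N$. The set
$$O=\{(t,e)\in[0,1]\times E:\ \|\mathcal M_t^je\|<r\ \mbox{ for }0\le j\le N\}$$
is bounded and relatively open. For $(t,e)\in\overline O$, induction with \eqref{cone} and \eqref{close} shows that the points $\mathcal M_t^je$, $0\le j\le N$, lie in $\mathcal K$, and that their norms grow at least by the factor $\beta$ at each step. So on the relative boundary of $O$ we have $\|\pi\mathcal M_t^Ne\|=r$.

Consequently, the Brouwer degree of $\pi\mathcal M_t^N$ on the slice $O_t$ at the point $\epsilon w_0$ does not depend on $t$. For $t=0$ it is $\pm1$, since $\mathcal R$ is an expanding isomorphism of $E$. Taking $t=1$, we find $e\in E$ such that
$$\|\mathcal M^Ne-\epsilon w_0\|\le\kappa\epsilon\|w_0\|,\qquad\|\mathcal M^je\|<r\quad\mbox{for }0\le j\le N.$$
The function $u^N=2^Nu_e\circ P_{2^{-N}}$ solves $\det D^2u^N=f$ in $P_{2^N}\Omega$. For $0\le i\le N$ it equals $2^iu_{\mathcal M^{N-i}e}\circ P_{2^{-i}}$ in $P_{2^i}\Omega$, so $|u^N-U|\le C2^ir$ there. Letting $N\to\infty$ along a subsequence, we obtain an entire solution $u$ with
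$$\|(u-U)|_{\partial\Omega}-\epsilon w_0\|\le\kappa\epsilon\|w_0\|.$$

Now let $\kappa$ and $\epsilon$ tend to zero. By Lemma \ref{lin}, the corresponding entire solutions $u_k$ satisfy $(u_k-U)/\epsilon_k\to w_0$ in $\Omega$. Both $0$ and $e_1$ belong to $\Omega$, and $U(x+e_1)-U(x)$ is affine. If $u_k(x+e_1)-u_k(x)$ were affine for every $k$, then
$$w_0(x+e_1)-w_0(x)=x_2x_4$$
would be affine near the origin. This is false, and Theorem \ref{thm4} is proved. $\Box$

\end{document}
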